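\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\renewcommand{\l}{\lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Logarithmic Fourier decay of self-similar measures]{Logarithmic Fourier decay of self-similar measures and approximation by almost Salem numbers}
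\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A80, 42A38, 11R06}
\keywords{Self-similar measures; Fourier decay; Salem numbers; Lehmer's conjecture}

\begin{abstract}
We prove that a self-similar measure on $\R$ has logarithmic Fourier decay unless its contraction ratios are extremely close to powers of one algebraic integer that is almost a Pisot or Salem number. This extends a result of Varj\'u and Yu from algebraic to arbitrary ratios. It removes the Diophantine condition of Li and Sahlsten if one ratio is algebraic, and in general under Lehmer's conjecture. We also obtain an unconditional rate of decay whenever the ratios are not powers of a single Pisot number. The proofs use random walks and heights of rational subspaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider an IFS
\begin{equation}\label{eq:IFS}
f_i(x)=r_ix+a_i,\qquad 0<r_i<1,\qquad i=1,\ldots,k,
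\end{equation}
and a positive probability vector $(p_1,\ldots,p_k)$. Throughout, $\mu$ is the probability measure with $\mu=\sum p_if_i\mu$, and we assume that it is not supported on a point. We put $e(x)=e^{2\pi\mathbf{i}x}$ and $\wh\mu(\omega)=\int e(\omega x)\,d\mu(x)$, and $\|x\|$ is the distance from $x$ to $\Z$. We say that $\mu$ has \emph{logarithmic decay} if $\wh\mu(\omega)=O((\log|\omega|)^{-c})$ for some $c>0$ as $|\omega|\to\infty$.

The IFS is called \emph{lattice}, with base $r$, if $r_i=r^{l_i}$ for positive integers $l_i$ with $\gcd(l_1,\ldots,l_k)=1$. By the work of Li and Sahlsten \cite{LS} and Br\'emont \cite{Bre}, $\wh\mu(\omega)\to0$ unless the IFS is lattice and $r^{-1}$ is a Pisot number. Rates of decay are known under further hypotheses.

\begin{thm}[Li--Sahlsten \cite{LS}]\label{th:LS}
If some quotient $\log r_i/\log r_j$ is irrational and not a Liouville number, then $\mu$ has logarithmic decay.
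\end{thm}

\begin{thm}[Varj\'u--Yu {\cite[Theorem 1.5, Corollary 1.6]{VY}}]\label{th:VY}
For a lattice IFS with $l_1=l_2$, there is $C>0$ such that
\[
|\wh\mu(\omega)|\le\exp\Big(-C^{-1}\sum_{j>C}\|(a_1-a_2)\omega r^j\|^2\Big).
\]
For any lattice IFS such that $r^{-1}$ is an algebraic integer other than a Pisot or Salem number, $\mu$ has logarithmic decay.
\end{thm}

The second part relies on an estimate of Bufetov and Solomyak \cite{BS}. Variants of Theorem \ref{th:LS}, also under Diophantine conditions of polynomial type, appear in \cite{ARW,BKS}. The logarithmic rate is optimal by an example of Paukkonen, Sahlsten and Streck, announced in \cite[Remark 1.6]{BKS}. Solomyak \cite{Sol} proved power decay outside a set of parameters of dimension zero, but without an arithmetic description of that set.

For Bernoulli convolutions with Salem parameter, Marshall-Maldonado and Solomyak \cite[Appendix B]{MS} obtained a rate of $\log^*$ type. Here $\log^*x$ is the number of times the logarithm must be applied to $x$ to reach a value at most $1$. Baker and Banaji \cite{BB} showed that $\wh\mu$ can tend to $0$ arbitrarily slowly, using the base $1/10$ and Liouville translations. They also raise the question whether the Diophantine condition in Theorem \ref{th:LS} is needed.

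\subsection{Results in this paper}
We write $M(\cdot)$ for the Mahler measure of a polynomial or an algebraic number. An algebraic integer $\tau>1$ satisfies $M(\tau)\ge\tau$, with equality exactly when it is a Pisot or Salem number. Our main result applies to every IFS, and it says that only numbers for which equality almost holds can obstruct logarithmic decay.

\begin{thm}\label{MAIN}
For every $K\ge1$, there is $c>0$, depending on $K$ and $\mu$, such that the following holds when $|\omega|$ is large enough. If
\[
|\wh\mu(\omega)|\ge(\log|\omega|)^{-c},
\]
then there are an algebraic integer $\tau>1$ and positive integers $l_1,\ldots,l_k$ and $m\ge(\log|\omega|)^{1/3}$ with
\[
\deg\tau\le m,\qquad M(\tau)\le\tau^{1+1/K},\qquad \max_i|r_i-\tau^{-l_i}|\le e^{-Km}.
\]
\end{thm}

\begin{defn}
A real number $\l>1$ is \emph{exceptional} if for every $K\geq1$ there is an algebraic integer $\alpha>1$ with $M(\alpha)\le\alpha^{1+1/K}$ and $|\l-\alpha|\le e^{-K\deg\alpha}$.
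\end{defn}

\begin{cor}\label{cr:lattice}
If the IFS is lattice and $r^{-1}$ is not exceptional, then $\mu$ has logarithmic decay. The only algebraic exceptional numbers are the Pisot and Salem numbers.
\end{cor}

This contains the second part of Theorem \ref{th:VY}, and it also applies to transcendental bases. Varj\'u asked whether Bernoulli convolutions have power decay for transcendental parameters that are not very well approximable by Salem numbers, see \cite[Section 2.1]{Sah}. The corollary is a logarithmic version of this, with a larger class of approximants.

Lehmer's conjecture asserts that $1$ is not a limit point of the Mahler measures of algebraic integers.

\begin{cor}\label{cr:nonlattice}
Suppose that the IFS is not lattice. Then each of the following implies that $\mu$ has logarithmic decay.
\begin{enumerate}
\item At least one $r_i$ is algebraic.
\item We have $\max_i\|b\log r_i/\log r_1\|\ge\exp(-\exp(b^{1/3}))$ for all large integers $b$.
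\item Lehmer's conjecture is true.
\end{enumerate}
\end{cor}

Item (2) replaces the polynomial bound in Theorem \ref{th:LS} by a doubly exponential one. By item (1), the measures for $\{x/2,\ rx+1\}$ have logarithmic decay whenever $\log r/\log2$ is irrational.

The next result needs no hypothesis of approximation type. It shows that the phenomenon found by Baker and Banaji is confined to Pisot bases.

\begin{thm}\label{th:universal}
Suppose that the IFS is either not lattice, or lattice with $r^{-1}$ not a Pisot number. Then
\[
\wh\mu(\omega)=O((\log^*|\omega|)^{-c})
\]
for some $c>0$. In the lattice case, $\wh\mu(\omega)=O(\exp(-c\log^*|\omega|))$.
\end{thm}

One might hope for logarithmic decay under the hypothesis of Theorem \ref{th:universal}. This is false, so Salem numbers cannot be ignored in Theorem \ref{MAIN}.

\begin{prop}\label{pr:quartic}
Let $\l$ be a Salem number of degree $4$, and let $\nu$ be the law of $\sum_{j\ge0}\pm\l^{-j}$ with independent unbiased signs. Then there are $C>0$ and arbitrarily large $\omega$ with
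\[
|\wh\nu(\omega)|\ge\exp\big(-C(\log\log\omega)^{\log2/\log3}\big).
\]
\end{prop}

The construction behind this proposition is not new. It is used in \cite[Section 5]{OAI} and \cite{CFMZ1,CFMZ2} to prove singularity and dimension drop, and the failure of logarithmic decay is implicit in the estimates of \cite{CFMZ2}. We include a short proof that keeps track of the exponent.

\begin{rem}
We do not prove logarithmic decay for all non-lattice systems unconditionally, and there is an obstacle to doing so. Take the IFS $\{r_1x,\ r_2x+1\}$ with equal weights. A bound $|\wh\mu(\omega)|\le C(\log|\omega|)^{-c}$ for $|\omega|\ge2$ is a closed condition on $(r_1,r_2)$. If all non-lattice pairs have logarithmic decay, then by Baire's theorem so do all pairs in some open set. If Salem numbers accumulate at $1$, this set contains lattice pairs with $r^{-1}$ Salem. An unconditional proof would therefore show either that Salem numbers stay away from $1$, or that some two-map system with $r^{-1}$ Salem has logarithmic decay. To our knowledge, both statements are open.

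We also do not know whether transcendental exceptional numbers exist, and we cannot exclude a given number such as $\pi$. See Remark \ref{rm:pi} for a weaker rate in that case.
\end{rem}

\subsection{A result in number theory}
A subspace $W\subset\R^D$ is \emph{rational} if it is spanned by integer vectors. Its \emph{height} $H(W)\ge1$ is the covolume of $W\cap\Z^D$ in $W$.

\begin{defn}\label{df:good}
Fix $\l>1$ and let $u\in\R^s$. A rational subspace $W\subset(\R^s)^m$ is \emph{$(\delta,K)$-good for $u$ of length $m$} if
\[
\dim W\le\delta m,\quad H(W)\le\l^{(1+\delta)m},\quad \dist\big((u,\l u,\ldots,\l^{m-1}u),W\big)\le e^{-Km}.
\]
\end{defn}

\begin{thm}\label{th:NT}
Given $\l>1$ and $K\ge1$, there are $\delta\in(0,1)$, $K'$ and $m_0$ with the following property. Let $m\ge m_0$ and $q\ge1$ be integers. Suppose that each of the vectors
\begin{equation}\label{eq:ui}
u_i=(1,\l^{1/q},\l^{i/q},\l^{(i+1)/q}),\qquad 0\le i<q,
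\end{equation}
has a $(\delta,K')$-good subspace of length $m$. Then there is an algebraic integer $\tau>1$ with
\[
\deg\tau\le m,\qquad M(\tau)\le\tau^{1+1/K},\qquad|\tau^q-\l|\le e^{-Km}.
\]
\end{thm}

This is related to criteria of Gel'fond type, see for example \cite{RW}. Two features are essential for us. The constants do not depend on $q$, and there is no factor $\log m$ in the exponents, which the usual resultant estimates would introduce.

\subsection{Organization of the paper}
Section \ref{sc:walk} produces good subspaces from a large Fourier coefficient. Section \ref{sc:NT} contains the proof of Theorem \ref{th:NT}. Theorem \ref{MAIN} and its corollaries are deduced in Section \ref{sc:appl}. Sections \ref{sc:universal} and \ref{sc:quartic} are devoted to Theorem \ref{th:universal} and Proposition \ref{pr:quartic}.

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $\mu$ or $\l$, but never on the variables $N$, $m$, $n$ and $q$. The Euclidean norm of a vector, or of the coefficient vector of a polynomial, is $|\cdot|$. For the standard facts on algebraic numbers that we use, see \cite[Chapter 1]{BG}.

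\section{Large Fourier coefficients}\label{sc:walk}

Following \cite{VY}, we bound $\wh\mu$ by a random walk on the frequencies. If $\wh\mu$ is large at $e^N$, we show first that the steps of the walk lie very close to a lattice. Next we find a long interval on which a typical path only meets frequencies that are close to integers. These integers will span the good subspaces.

\subsection{The random walk}
The measure $\mu$ is also self-similar for the maps $f_i$ and $f_i\circ f_j$ together, with weights $p_i/2$ and $p_ip_j/2$. Two of the $f_i$ have different fixed points, and then $f_i\circ f_j$ and $f_j\circ f_i$ are distinct maps with the same ratio. We pass to this IFS, relabel it and rescale $\mu$, so that
\[
r_1=r_2,\qquad a_1-a_2=1.
\]
The new ratios include the old ones and generate the same group, so it suffices to prove Theorems \ref{MAIN} and \ref{th:universal} for the new IFS. We set
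\[
\chi_i=\log(1/r_i),\qquad\Delta=1+\max_i\chi_i,\qquad\psi(t)=|\wh\mu(e^t)|^2 .
\]

\begin{lma}\label{lm:basic}
There is $c_0>0$ such that for all $t$,
\[
\psi(t)\le\exp(-c_0\|e^t\|^2)\sum_ip_i\psi(t-\chi_i).
\]
\end{lma}

\begin{proof}
Combine the first two terms in $\wh\mu(\omega)=\sum p_ie(a_i\omega)\wh\mu(r_i\omega)$. By Cauchy--Schwarz,
\[
|\wh\mu(\omega)|^2\le\Big(\frac{|p_1e(\omega)+p_2|^2}{p_1+p_2}+\sum_{i\ge3}p_i\Big)\sum_ip_i|\wh\mu(r_i\omega)|^2.
\]
The first factor equals $1-4p_1p_2\sin^2(\pi\omega)/(p_1+p_2)$.
\end{proof}

Let $Z_j$ be the walk that starts at $N$ and makes independent steps equal to $-\chi_i$ with probability $p_i$. Iterating the lemma, we get
\begin{equation}\label{eq:FK}
\psi(N)\le\E\exp\Big(-c_0\sum_{j\ge0}\|e^{Z_j}\|^2\Big).
\end{equation}

Let $-S$ be the displacement after a Poisson number of steps with mean $s\geq1$. Then $S=\sum J_i\chi_i$, where the $J_i$ are independent Poisson variables with means $p_is$. The laws of $J_i$ and $J_i+1$ differ by $O(s^{-1/2})$ in total variation. Hence if $g=\sum b_i\chi_i$ with $\bb\in\Z^k$, and $U$ takes values in $[0,1]$, then
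\begin{equation}\label{eq:Poisson}
|\E U(x+g-S)-\E U(x-S)|\le C|\bb|_1s^{-1/2}.
\end{equation}
The number of steps exceeds $2s$ with probability at most $1/s$. These facts remain true for any other choice of the step sizes.

\subsection{Reduction to a lattice}
By \cite[Proposition 2.2]{FL}, there is $\vartheta\in(0,1]$ such that $\mu(I)\le C|I|^\vartheta$ for all intervals $I$. As in \cite{LS}, we combine this with equidistribution of the walk.

\begin{lma}\label{lm:average}
Let $N$ be large and $T\in\Z_{>0}$. If $g=\sum b_i\chi_i$ with $\bb\in\Z^k$ satisfies $e^{-N/2}\le g\le2\chi_1/T$, then
\[
\psi(N)\le CT^{-\vartheta}+CT|\bb|_1N^{-1/2}.
\]
\end{lma}

\begin{proof}
Put $\bar\psi(t)=T^{-1}\sum_{0\le j<T}\psi(t+jg)$ and $t_0=\log(1/g)\le N/2$. For $t\in[t_0-\Delta,t_0]$, the gaps between consecutive points $e^{t+jg}$ lie in $[c,C]$. By the Sobolev inequality, there is an interval $I$ of length $CT$ such that
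\[
T\bar\psi(t)\le C\int_I(|\wh\mu|^2+|\wh\mu'|^2)\le CT\iint\frac{d\mu(x)\,d\mu(y)}{(1+T|x-y|)^2}\le CT^{1-\vartheta}.
\]
In the middle step we majorized $1_I$ by a Gaussian. Since $\bar\psi(t)\le\sum p_i\bar\psi(t-\chi_i)$, the bound $\bar\psi(t)\le CT^{-\vartheta}$ extends to all $t\ge t_0$.

Now take $s=N/(4\Delta)$. Then $N-S\ge t_0$ with probability $1-O(1/N)$, and \eqref{eq:Poisson} gives
\[
\psi(N)\le\E\psi(N-S)\le\E\bar\psi(N-S)+CT|\bb|_1N^{-1/2}.\qedhere
\]
\end{proof}

\begin{lma}\label{lm:lattice}
There is $c_1>0$ such that if $N$ is large and $\psi(N)\ge N^{-c_1}$, then there are positive integers $l_1,\ldots,l_k$ with $\gcd$ equal to $1$ such that, writing $q=l_1$ and $\kappa=\chi_1/q$,
\[
q\le N^{1/10},\qquad\max_i|\chi_i-l_i\kappa|\le e^{-N/2},\qquad\psi(N)\le Cq^{-\vartheta}.
\]
\end{lma}

\begin{proof}
Let $Q=\lfloor N^{1/(10k)}\rfloor$. By Dirichlet's theorem, there are integers $1\le q_i\le Q$ and $q_i'=O(Q)$ with $g_i=|q_i\chi_i-q_i'\chi_1|\le\chi_1/Q$. If some $g_i\ge e^{-N/2}$, then Lemma \ref{lm:average} with $T=Q$ contradicts the hypothesis when $c_1$ is small. So the first two claims hold if we write $q_i'/q_i=l_i/q$ with the least common denominator $q\le Q^k$.

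Note that $l_i=O(q)$. Every integer $j=O(q)$ has a representation
\begin{equation}\label{eq:Bezout}
j=\sum b_il_i,\qquad|\bb|_1=O(q),
\end{equation}
because we can first choose $b_2,\ldots,b_k\in[0,q)$ to match $j$ modulo $q$. For $j=1$, we obtain $g=\sum b_i\chi_i=\kappa+O(qe^{-N/2})$. Lemma \ref{lm:average} with $T=q$ gives the last claim.
\end{proof}

For the rest of the section, $N$, $l_i$, $q$ and $\kappa$ are as in this lemma. Let $\Lambda=N+\kappa\Z$. We write $\P_x$ and $\E_x$ for the walk $Y_j$ that starts at $x\in\Lambda$ and has steps $-l_i\kappa$ with probabilities $p_i$. The \emph{cost} of an interval $I$ is
\[
\cC I=\sum_{j:\,Y_j\in I}\|e^{Y_j}\|^2 .
\]

\begin{lma}\label{lm:product}
Let $\Delta\le n_1\le T_1\le\ldots\le n_J\le T_J\le N/12$, with $n_{a+1}\ge3T_a$ for $a<J$. Then
\[
\psi(N)\le2\prod_{a=1}^J\ \sup_{x\in\Lambda,\ x\ge2T_a}\E_x\exp(-c_0\cC[n_a,T_a]).
\]
\end{lma}

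\begin{proof}
Start $Y_j$ at $N$ and couple it with $Z_j$ by using the same indices. There are $O(N)$ times $j$ with $Y_j\in[0,N/4]$, and for these $|e^{Y_j}-e^{Z_j}|\le CNe^{-N/4}$. So \eqref{eq:FK} gives $\psi(N)\le2\E_N\exp(-c_0\cC[0,N/4])$. Now apply the strong Markov property, for each $a$, at the first time that $Y_j<2T_a+\Delta$.
\end{proof}

\begin{lma}\label{lm:memory}
Let $T\ge4\Delta$. Suppose that $U:\Lambda\to[0,1]$ satisfies $U(x)=\sum p_iU(x-l_i\kappa)$ for all $x>T$. Then $|U(x)-U(x')|\le CqT^{-1/2}$ for all $x,x'\ge2T$.
\end{lma}

\begin{proof}
Each value of $U$ on $[2T,\infty)$ is an average of its values on $[2T,2T+\Delta]$, so we may assume that $x$ and $x'$ lie in this interval. By \eqref{eq:Bezout}, $x'-x=\sum b_il_i\kappa$ with $|\bb|_1=O(q)$. For the lattice walk and $s=T/(4\Delta)$, we have $U(x)=\E U(x-S)+O(1/T)$, and likewise for $x'$. The claim follows from \eqref{eq:Poisson}.
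\end{proof}

\subsection{Good subspaces}
The next lemma is a geometric form of the Hankel determinant argument in the proof of Pisot's theorem, see \cite[Chapter 5]{BDGPS}.

\begin{lma}\label{lm:rank}
Let $x_0<\ldots<x_J$ be real numbers with gaps at most $\Delta$, and let $v\in\R^D$. Suppose that $w_0,\ldots,w_J\in\Z^D$ satisfy $w_0\ne0$ and $\sum|w_j-e^{x_j}v|^2\le E$. Let $W$ be their span, and put $\rho=\dim W-1$. Then $\dist(v,W)\le e^{-x_J}E^{1/2}$ and
\[
1\le H(W)\le|w_0|(CE/\rho)^{\rho/2}\le|w_0|e^{CE},
\]
where $C$ depends only on $\Delta$, and the factor $(CE/\rho)^{\rho/2}$ is $1$ if $\rho=0$.
\end{lma}

\begin{proof}
The first claim follows by considering $e^{-x_J}w_J$. The distance of $w_j$ from the span of its predecessors is at most $d_j=|w_j-e^{x_j-x_{j-1}}w_{j-1}|$, and $\sum d_j^2\le(1+e^\Delta)^2E$. The $w_j$ that lie outside the span of their predecessors form a basis of $W$. Its volume is at most $|w_0|$ times a product of $\rho$ of the $d_j$. We conclude by the inequality of arithmetic and geometric means.
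\end{proof}

\begin{prop}\label{pr:good}
Let $\l=1/r_1$. For all $\delta\in(0,1)$ and $K'\geq1$, there is $c\in(0,c_1]$ with the following property. If $N$ is large and $\psi(N)\ge N^{-c}$, then there is $m\in[N^{1/2},N^{3/4}]$ such that every vector \eqref{eq:ui} has a $(\delta,K')$-good subspace of length $m$.
\end{prop}

\begin{proof}
We use a large constant $B$ and a small constant $\e>0$, which depend on $\mu$, $\delta$ and $K'$ and are specified below.

Apply Lemma \ref{lm:product} with those $n_a=(3B)^{a-1}N^{1/2}$ that are at most $N^{2/3}$, and with $T_a=Bn_a$. There are at least $\log N/(6\log3B)$ factors. If $\P_x(\cC[n_a,T_a]>\e)\ge\e/2$ for all $x\ge2T_a$, then the $a$-th factor is at most $1-\e(1-e^{-c_0\e})/2$. When $c$ is small, this cannot happen for every $a$. So for some $n=n_a$, the function $U(x)=\P_x(\cC[n,Bn]>\e)$ is less than $\e/2$ at some $x\ge2Bn$. Since $q\le N^{1/10}$ and $n\ge N^{1/2}$, Lemma \ref{lm:memory} yields
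\begin{equation}\label{eq:quiet}
\P_x(\cC[n,Bn]>\e)\le\e\qquad\text{for all $x\in\Lambda$ with $x\ge2Bn$.}
\end{equation}

Let $m=\lceil n\max(1,4/(\delta\chi_1))\rceil$, so that $e^n\le\l^{\delta m/4}$. We choose $B$ so that $Bn/2\ge\max(\chi_1,K'+1)m$. Fix $u=u_i$. The $4m$ coordinates of $v=(u,\ldots,\l^{m-1}u)$ have the form $e^y$ with $y\in\kappa\Z\cap[0,Bn/2]$.

Run the walk from a fixed $x^*\in\Lambda$ with $x^*\ge2Bn$, and let $X$ be the set of its positions in $[n,Bn/2]$. Call the coordinate $e^y$ \emph{bad} if $\sum_{x\in X}\|e^{x+y}\|^2>\e$. By \eqref{eq:quiet} with starting point $x^*+y$, each coordinate is bad with probability at most $\e$. We fix a realization of $X$ with at most $4\e m$ bad coordinates.

Let $v'$ be $v$ with the bad coordinates deleted. For $x\in X$, take a nearest integer vector to $e^xv'$, and let $W'$ be the span of these vectors. Lemma \ref{lm:rank} applies with $E=4\e m$ and $|w_0|\le Ce^n\l^m$. If $\rho\ge\delta m/2$ and $\e$ is small, it gives
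\[
1\le Ce^n\l^m(C\e/\delta)^{\delta m/4}<1.
\]
Hence $\dim W'\le\delta m/2+1$. For small $\e$, the lemma also gives
\[
H(W')\le Ce^n\l^me^{C\e m}\le\l^{(1+\delta)m}
\]
and
\[
\dist(v',W')\le e^{\Delta-Bn/2}(4m)^{1/2}\le e^{-K'm}.
\]
Finally, let $W$ be the direct sum of $W'$ and the bad coordinate axes. This changes neither the height nor the distance, and $\dim W\le\delta m$ if $\e$ is small.
\end{proof}

\section{From subspaces to algebraic numbers}\label{sc:NT}

Here we prove Theorem \ref{th:NT}. We first replace a good subspace by a space of linear recurrence sequences, and then we read off $\tau$ from the eigenvectors of the shift. We fix $\l>1$ and put $\chi=\log\l$.

\subsection{Heights}
We recall some facts from \cite[Chapter I]{Sch} and \cite[Section 1]{Gra}. We have $H(W)=H(W^\perp)$, and $\R^D$ has finitely many rational subspaces of bounded height. For \emph{any} Euclidean norm on $\R^D$, the logarithm $f(L)$ of the covolume of $L\cap\Z^D$ is submodular on rational subspaces:
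\begin{equation}\label{eq:submod}
f(L+L')+f(L\cap L')\le f(L)+f(L').
\end{equation}
Coordinate subspaces have height $1$. So for a coordinate projection $\pi$,
\begin{equation}\label{eq:proj}
H(\pi W)H(W\cap\ker\pi)\le H(W).
\end{equation}

Given $v\in\R^D$ and $\sigma\in\R$, consider the norm $(|P|^2+e^{2\sigma}\langle P,v\rangle^2)^{1/2}$. For this norm, the logarithm of the covolume is
\begin{equation}\label{eq:twist}
f_\sigma(L)=\log H(L)+\tfrac12\log\big(1+e^{2\sigma}D(L)^2\big),\qquad D(L)=\dist(v,L^\perp).
\end{equation}
Note that $D(L)$ is the maximum of $|\langle P,v\rangle|$ over unit vectors $P\in L$. Suppose that $W$ and $W'$ have height at most $H$ and lie within $D_0$ of $v$. Applying \eqref{eq:submod} to $W^\perp$ and $W'^\perp$ with $e^\sigma=1/D_0$, we find that
\begin{equation}\label{eq:intersect}
\dist(v,W\cap W')\le2H^2D_0.
\end{equation}

\subsection{Shift invariant subspaces}
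Let $\cW$ be a finite dimensional space of sequences $(x_j)_{j\ge0}$ in $\R^s$ that is spanned by rational sequences and mapped into itself by the shift. We call such a space \emph{invariant}, and we write $\cW|_m$ for its restriction to the first $m$ terms. By the Cayley--Hamilton theorem, restriction is injective if $m\ge\dim\cW$. We say that $\cW$ is an \emph{$(\eta,K)$-model for $u$ of length $m$} if $\dim\cW\le\eta m$ and $\cW|_m$ is $(\eta,K)$-good for $u$.

\begin{prop}\label{pr:model}
Let $\eta\in(0,1/10]$ and $K\ge1$. There are $\delta$, $K'$ and $m_0$, depending only on $\l$, $\eta$ and $K$, with the following property. If $u\in\R^s$ has a $(\delta,K')$-good subspace of length $m\ge m_0$, then it has an $(\eta,K)$-model of length $m'=\lfloor(1-\eta/5)m\rfloor$.
\end{prop}

The proof minimizes a submodular functional, an idea borrowed from the theory of canonical filtrations of lattices \cite{Gra}.

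\begin{proof}
Let $\cP_\ell$ be the space of vector polynomials $P\in\R[z]^s$ of degree less than $\ell$. We identify it with $(\R^s)^\ell$, so the pairing of $P$ with $v=(\l^ju)_j$ is $P(\l)\cdot u$. For a rational subspace $L\subset\cP_\ell$, the numbers $H(L)$, $D(L)$ and $f_\sigma(L)$ do not depend on $\ell$, and
\begin{equation}\label{eq:shift}
f_\sigma(zL)=f_{\sigma+\chi}(L).
\end{equation}

\emph{Step 1: an extremal subspace.} Put $\beta=\eta/15$ and
\[
A'=8\chi/\beta^2,\qquad A=8A'+\chi^2+1,\qquad K'=K+1+3\chi,
\]
and let $\ell_0=\lfloor(1-\beta)m\rfloor$. For $\ell\ge1$ and a rational $L\subset\cP_\ell$ of codimension $d$, define
\begin{align*}
F(\ell,L)&=\frac1m\int_{(K'-1)m}^{K'm}f_{\sigma-\ell\chi/2}(L)\,d\sigma,\\
\Psi(\ell,L)&=F(\ell,L)+A\sqrt{md}+A'(\ell-\ell_0)^2/m.
\end{align*}
Since $F\ge\log H(L)\geq0$, the functional $\Psi$ attains its minimum. From now on, $(\ell,L)$ is a minimizer.

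Let $W$ be the given good subspace. The space $W^\perp\cap\cP_{\ell_0}$ has codimension at most $\delta m$ in $\cP_{\ell_0}$. Its height is at most $H(W)$ by \eqref{eq:proj}, and it satisfies $D\le e^{-K'm}$. Therefore
\[
\Psi(\ell,L)\le(1+\delta)\chi m+1+A\sqrt\delta\,m\le(1+\beta)\chi m\le2\chi m,
\]
provided that $\delta$ is small and $m$ is large. Looking at the three terms of $\Psi$ in turn, and using $A\ge2\chi/\sqrt\beta$, we get
\begin{equation}\label{eq:minimizer}
H(L)\le\l^{(1+\beta)m},\qquad d\le\beta m,\qquad|\ell-\ell_0|\le\beta m/2.
\end{equation}
In particular $m'\le\ell-d$ and $\ell\le m$. Also $F(\ell,L)\ge(K'-1)m-\ell\chi/2+\log D(L)$, which gives $D(L)\le e^{-Km}$.

\emph{Step 2: the codimension is stable.} Put
\[
L^+=L+zL\subset\cP_{\ell+1},\qquad L^-=\{P\in L:zP\in L\}\subset\cP_{\ell-1}.
\]
Then $L\cap zL=zL^-$, so the codimensions satisfy $d^++d^-=2d$. We claim that $d^+=d^-=d$. By \eqref{eq:submod} and \eqref{eq:shift},
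\[
f_\sigma(L^+)+f_{\sigma+\chi}(L^-)\le f_\sigma(L)+f_{\sigma+\chi}(L).
\]
The function $\sigma\mapsto f_\sigma(L)$ is convex with derivative in $[0,1]$. So its second difference with step $\chi/2$ is non-negative and has integral at most $\chi^2/4$ over $\R$. We replace $\sigma$ by $\sigma-(\ell+1)\chi/2$ and integrate, and obtain
\[
F(\ell+1,L^+)+F(\ell-1,L^-)\le2F(\ell,L)+\chi^2/(4m).
\]
If $d^+\ne d$, then $\sqrt{d^+}+\sqrt{d^-}-2\sqrt d\le-d^{-3/2}/4\le-m^{-3/2}/4$. Hence
\[
\Psi(\ell+1,L^+)+\Psi(\ell-1,L^-)-2\Psi(\ell,L)\le\frac{\chi^2+8A'-A}{4m}<0,
\]
which contradicts minimality.

\emph{Step 3: the module generated by $L$.} Put $L_{-1}=L^-$ and $L_j=L+zL+\ldots+z^jL$ for $j\ge0$. For $j\ge0$,
\begin{equation}\label{eq:chain}
L_{j+1}=L_j+zL_j,\qquad L_j\cap zL_j\supset zL_{j-1}.
\end{equation}
So the increments $\dim L_j-\dim L_{j-1}$ are non-increasing. The first one is $s$, by Step 2. Since $d<\ell$, the space $L$ contains a non-zero polynomial supported on any given one of the $s$ components, and thus $\dim L_j\ge s(j+1)$. It follows that all increments equal $s$. Consequently $L_j$ has codimension $d$ in $\cP_{\ell+j}$, and the inclusion in \eqref{eq:chain} is an equality. The latter shows that $P\in L_j\setminus L_{j-1}$ implies $zP\in L_{j+1}\setminus L_j$.

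The $\R[z]$-module $\cL=\bigcup L_j$ has codimension at most $d$ in $\R[z]^s$. If $P\in\cL\setminus L$, then $P,zP,\ldots,z^dP$ lie in distinct layers $L_j\setminus L_{j-1}$ with $j\geq1$, so they are linearly independent modulo $L$. They cannot all lie in $\cP_\ell$, and thus $\deg P\ge\ell-d\ge m'$. This proves $\cL\cap\cP_{m'}=L\cap\cP_{m'}$.

Let $\cW$ be the space of sequences orthogonal to $\cL$. It is invariant, $\dim\cW\le d$, and $(\cW|_{m'})^\perp=L\cap\cP_{m'}$. So $\cW|_{m'}$ has height at most $H(L)$ and lies within $D(L)$ of $(u,\ldots,\l^{m'-1}u)$. By \eqref{eq:minimizer}, $\cW$ is the required model.
\end{proof}

\subsection{Eigenvectors}
For an invariant space $\cW$, let $G_\cW\in\Z[z]$ be a primitive multiple of the characteristic polynomial of the shift on $\cW$.

\begin{lma}\label{lm:Mahler}
If $m\ge d=\dim\cW$, then $M(G_\cW)^{m-d}\le H(\cW|_m)$.
\end{lma}

\begin{proof}
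Write $G=G_\cW$. If $s=1$, then $\cW$ is the full solution space of the recurrence given by $G$. By Gauss's lemma, the integer points of $(\cW|_m)^\perp$ have the basis $G,zG,\ldots,z^{m-d-1}G$. For monic $P$, we have $|GP|\ge M(GP)\ge M(G)$. So each basis vector is at distance at least $M(G)$ from the span of the previous ones, and the claim follows.

For $s>1$, let $\pi$ be the projection to the first component. The spaces $\pi\cW$ and $\cW\cap\ker\pi$ are invariant, and $G$ is the product of their polynomials up to sign. As restriction is injective, $(\cW\cap\ker\pi)|_m=\cW|_m\cap\ker\pi$. Now use \eqref{eq:proj} and induction on $s$.
\end{proof}

\begin{lma}\label{lm:dominant}
There is $K_0=K_0(\l)$ such that the following holds for $\eta\le1/10$, $K\ge K_0$ and $u\in[1,\infty)^s$. On an $(\eta,K)$-model $\cW$ for $u$ of length $m$, the shift has exactly one eigenvalue $\alpha$ with $|\alpha|\ge\l^{2/3}$. It is simple and real, and
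\[
M(\alpha)\le\l^{(1+\eta)/(1-\eta)},\qquad|\alpha-\l|\le e^{-(K-K_0)m}.
\]
The corresponding eigenspace is the same for all such models.
\end{lma}

\begin{proof}
By Lemma \ref{lm:Mahler}, $M(G_\cW)\le\l^{(1+\eta)/(1-\eta)}<\l^{4/3}$. So $G_\cW$ has at most one root of modulus at least $\l^{2/3}$, counted with multiplicity, and such a root is real.

Let $\cW'$ be another such model, possibly equal to $\cW$. Put $\cV=\cW\cap\cW'$ and $G=G_\cV$, which divides $G_\cW$. Restriction is injective on $\cW+\cW'$, so $\cV|_m=\cW|_m\cap\cW'|_m$. By \eqref{eq:intersect}, this space lies within $2\l^{3m}e^{-Km}$ of $(u,\ldots,\l^{m-1}u)$. The polynomial $(G,0,\ldots,0)$ is orthogonal to it, and $|G|\le2^mM(G)$. Hence $|G(\l)|\le C^me^{-Km}$.

The roots of modulus less than $\l^{2/3}$ are at distance at least $\l-\l^{2/3}$ from $\l$. So if $K_0$ is large, $G$ has a root $\alpha$ with $|\alpha|\ge\l^{2/3}$ and $|\alpha-\l|\le e^{-(K-K_0)m}$. Its eigenvector lies in both $\cW$ and $\cW'$.
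\end{proof}

We call this eigenvector \emph{dominant}. It can be written as $(\alpha^jw)_j$ with $w\in\Q(\alpha)^s$. By \eqref{eq:proj}, the projection of a model to some of the components is a model for the projection of $u$. Since it is a quotient of the original model, its dominant eigenvector is the projection of the original one. In particular, all entries of $w$ are non-zero.

\begin{proof}[Proof of Theorem \ref{th:NT}]
Choose $\eta\le1/10$ so that
\[
\l^{(1+\eta)/(1-\eta)}<\min(2\l,\l^{1+1/K}),
\]
and put $K_1=2K+K_0$. Let $\eta'>0$ be small in terms of $\eta$ and $\l$. Proposition \ref{pr:model} gives $(\eta',K_1+1)$-models for all the $u_i$, of a common length $n+1$ with $m/2\leq n\leq m$. They are also $(\eta,K_1)$-models of length $n$, and below the word model refers to these parameters. Their first components are models for the number $1$, so they all have the same dominant eigenvalue $\alpha$.

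By projection, each vector $(1,\l^{i/q})$ with $0\le i\le q$ has a model. Let $(\alpha^j(1,\gamma_i))_j$ be its dominant eigenvector. By Lemma \ref{lm:dominant}, the number $\gamma_i\in\Q(\alpha)$ does not depend on the choice of the model. The dominant eigenvector for $u_i$ is then given by $w=(1,\gamma_1,\gamma_i,\gamma_{i+1})$. The last two components form a model for $\l^{i/q}(1,\l^{1/q})$, and hence also for $(1,\l^{1/q})$. Therefore $\gamma_{i+1}=\gamma_i\gamma_1$, and so $\gamma_q=\gamma_1^q$.

To identify $\gamma_q$, let $\cV$ be the first component of our model for $u_0$, and put
\[
\cV'=\{((x_j,x_{j+1}))_j:x\in\cV\}.
\]
The natural bijection $\cV|_{n+1}\to\cV'|_n$ sends integer points to integer points, and it is the restriction of a linear map of norm at most $\sqrt2$. So $H(\cV'|_n)\le2^{\dim\cV/2}H(\cV|_{n+1})$, and the distance in Definition \ref{df:good} grows by a factor of at most $\sqrt2$. For small $\eta'$, it follows that $\cV'$ is a model for $(1,\l)$. It contains $(\alpha^j(1,\alpha))_j$, so $\gamma_q=\alpha$.

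We have $|\alpha-\l|\le e^{-2Kn}\le e^{-Km}$. For large $m$, this gives $M(\alpha)\le\alpha^{1+1/K}$ and $M(\alpha)<2\alpha$, and the latter forces $\alpha$ to be an algebraic integer. Put $\tau=|\gamma_1|$. Then $\tau^q=\alpha$ and $\Q(\tau)=\Q(\alpha)$. So $\tau$ is an algebraic integer of degree at most $m$, and $M(\tau)=M(\alpha)^{1/q}\le\tau^{1+1/K}$.
\end{proof}

\section{Theorem \ref{MAIN} and its applications}\label{sc:appl}

\subsection{Proof of Theorem \ref{MAIN}}
We may assume that $\omega=e^N>0$. Take $\delta$ and $K'$ from Theorem \ref{th:NT}, applied with $\l=1/r_1$ and with $K+1$ in place of $K$. If $\psi(N)\ge N^{-c}$, then Proposition \ref{pr:good} verifies the hypothesis of that theorem for some $m\in[N^{1/2},N^{3/4}]$. The resulting $\tau$ satisfies $|\log\tau-\kappa|\le Cq^{-1}e^{-(K+1)m}$. Since $l_i=O(q)$, Lemma \ref{lm:lattice} gives
\[
|r_i-\tau^{-l_i}|\le|\chi_i-l_i\log\tau|\le e^{-N/2}+Ce^{-(K+1)m}\le e^{-Km}.
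\]
The initial rescaling of $\mu$ changes $N$ by a constant, which does not affect the statement. \qed

\subsection{Proof of Corollary \ref{cr:lattice}}
Suppose that $\mu$ does not have logarithmic decay. For each $K$, the conclusion of Theorem \ref{MAIN} then holds with arbitrarily large $m$. Let $\l>1$ be any element of the group generated by the $r_i$. Writing $\l$ as a product of powers of the $r_i$, we find $l\ge1$ such that $\alpha=\tau^l$ satisfies
\begin{equation}\label{eq:alpha}
\deg\alpha\le m,\qquad M(\alpha)\le M(\tau)^l\le\alpha^{1+1/K},\qquad|\l-\alpha|\le Ce^{-Km}.
\end{equation}
Thus $\l$ is exceptional. In the lattice case, we can take $\l=r^{-1}$.

Now let $\l$ be algebraic, and let $\alpha\ne\l$ be an algebraic number with $M(\alpha)\le(\l+1)^2$. Liouville's inequality gives
\begin{equation}\label{eq:Liouville}
|\l-\alpha|\ge2^{-\deg\l\deg\alpha}M(\l)^{-\deg\alpha}M(\alpha)^{-\deg\l}\ge e^{-C\deg\alpha}.
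\end{equation}
So if $\l$ is exceptional, then $\alpha=\l$ for all large $K$. Hence $\l$ is an algebraic integer with $M(\l)=\l$. \qed

\subsection{Proof of Corollary \ref{cr:nonlattice}}
Suppose that $\mu$ does not have logarithmic decay, and fix a large $K$. Theorem \ref{MAIN} provides a sequence of data $(\tau,l_i,m)$ with $m\to\infty$, along which
\begin{equation}\label{eq:ratio}
|\log r_i/\log r_1-l_i/l_1|\le Ce^{-Km}\qquad\text{for all $i$.}
\end{equation}
One of the quotients $\log r_i/\log r_1$ is irrational, so $l_1\to\infty$. As $\tau^{l_1}$ is bounded,
\[
0<\log M(\tau)\le2\log\tau\le C/l_1\to0.
\]
This contradicts Lehmer's conjecture, and item (3) is proved. By Northcott's theorem, it also shows that $d=\deg\tau\to\infty$.

Dobrowolski's theorem \cite{Dob} states that $\log M(\tau)\ge c(\log\log d/\log d)^3$ for algebraic integers of large degree $d$ other than roots of unity. So eventually $l_1\le(\log d)^3\le(\log m)^3$. By \eqref{eq:ratio},
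\[
\max_i\|l_1\log r_i/\log r_1\|<e^{-m}\le\exp(-\exp(l_1^{1/3})),
\]
which proves item (2).

Finally, suppose that $\l=1/r_i$ is algebraic. By \eqref{eq:alpha} and \eqref{eq:Liouville}, we have $\tau^l=\l$ when $K$ and $m$ are large. With $h$ denoting the absolute logarithmic Weil height,
\[
d\,h(\l)/l=\log M(\tau)\le2\log\tau=2(\log\l)/l.
\]
So $d$ is bounded, a contradiction. This proves item (1). \qed

\section{A universal rate}\label{sc:universal}

The proof of Theorem \ref{th:universal} rests on a quantitative form of Pisot's theorem. The use of intervals of exponential length follows the Salem case treated in \cite{MS}.

\begin{lma}\label{lm:Pisot}
Suppose that $\l>1$ is not a Pisot number. There is $\e>0$ such that for all large integers $n$ and all $\xi\in[1,e^n]$,
\[
\sum_{j=0}^T\|\xi\l^j\|^2\ge\e,\qquad\text{where $T=\lceil\exp(n^3)\rceil$.}
\]
\end{lma}

\begin{proof}
Suppose that the sum is less than $\e$, and let $A_j$ be a nearest integer to $\xi\l^j$. Apply Lemma \ref{lm:rank} to the vectors $(A_j,\ldots,A_{j+n-1})$ for $0\le j\le T-n$, with $E=\e n$. If $\e$ is small, they span a proper subspace of $\R^n$ of height at most $e^{Cn}$. By Minkowski's theorem, there is a non-zero $P\in\Z[z]$ with $\deg P<n$ and $|P|\le e^{Cn}$ such that
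\begin{equation}\label{eq:rec}
P(\mathsf S)A_j=0\qquad\text{for $0\le j\le T-n$,}
\end{equation}
where $\mathsf S$ is the shift. So on $[n,T-n]$, the sequence $A_j$ agrees with a non-zero two-sided rational recurrence sequence $A_j'$ whose primitive minimal polynomial $G$ divides $P$ and has $G(0)\ne0$.

Let $\beta$ be a root of $G$. The coefficients of $G_\beta=G/(z-\beta)$ are algebraic integers in $\Q(\beta)$, and their conjugates have modulus at most $2^nM(G)\le e^{Cn}$. The numbers $b_j=G_\beta(\mathsf S)A_j'$ satisfy $b_{j+1}=\beta b_j$, and they are non-zero because $G$ is minimal. For $n\le j\le T-2n$, they are algebraic integers. The conjugates of $b_n$ have modulus at most $e^{Cn}$, so its norm is at most $e^{Cn^2}$ in modulus, and $|b_n|\ge e^{-Cn^2}$. If $\beta$ had a negative valuation at some prime, the integrality of $b_n\beta^{T-3n}$ would make this norm at least $2^{T-3n}$. So $\beta$ is an algebraic integer.

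By the pigeonhole principle, there is $j\in[n,T-3n]$ with $\|\xi\l^{j+i}\|^2\le Cn/T$ for $0\le i\le n$. If $|\beta|\ge1$, then
\[
|\beta-\l|\,|b_n|\le|b_{j+1}-\l b_j|\le e^{Cn}T^{-1/2},
\]
and so $|\beta-\l|\le e^{Cn^2}T^{-1/2}$. By Liouville's inequality, distinct roots of $G$ differ by at least $e^{-Cn^2}$. Hence at most one root has modulus at least $1$. There is such a root, because the roots are non-zero algebraic integers. It is therefore a Pisot number, and its distance from $\l$ tends to $0$ as $n\to\infty$. This is impossible, since the set of Pisot numbers is closed \cite{Sal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:universal}]
The group generated by the $r_i$ contains a number $\l>1$ that is not Pisot. In the non-lattice case this holds because the group is dense, while the Pisot numbers form a closed countable set.

Let $N$ be large. We may assume that $\psi(N)\ge N^{-c_1}$, and we use the notation of Lemma \ref{lm:lattice}. Then $\log\l=b\kappa+O(e^{-N/2})$ for a positive integer $b$. If $q>(\log^*N)^{1/2}$, the bound $\psi(N)\le Cq^{-\vartheta}$ suffices. In the lattice case this does not occur, because the $l_i/q$ must equal the fixed rational numbers $\chi_i/\chi_1$, and so $q$ is bounded. We assume from now on that $q\le(\log^*N)^{1/2}$.

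Let $n\ge\log^*N$, and suppose that $T=\exp(n^4)\le N/12$. Fix $x_0\in\Lambda\cap[n,n+\Delta]$. For $x_0+jb\kappa\le T$, the numbers $e^{x_0+jb\kappa}$ and $e^{x_0}\l^j$ differ by $O(Ne^{-N/4})$. By Lemma \ref{lm:Pisot} with $\lceil2n\rceil$ in place of $n$, there is a set $\Omega\subset\Lambda\cap[n,T]$ with
\[
\e/2\le\sum_{y\in \Omega}\|e^y\|^2\le1,
\]
where we take $\e\le1$.

Let $y\in \Omega$ and $x\in\Lambda$ with $x\ge2T$. The walk from $x$ visits at least one of the $O(q)$ points of $\Lambda\cap[y-\Delta,y]$. By translation invariance, there is $x'\ge x$ from which the walk visits $y$ with probability at least $c/q$. By Lemma \ref{lm:memory}, the walk from $x$ visits $y$ with probability at least $c/q-CqT^{-1/2}\ge c/(2q)$. So the contribution of $\Omega$ to the cost is at most $1$ and has expectation at least $c/q$. Hence
\[
\E_x\exp(-c_0\cC[n,T])\le1-c/q.
\]
We apply Lemma \ref{lm:product} with $n_1=\log^*N$, $T_a=\exp(n_a^4)$ and $n_{a+1}=3T_a$. There is room for $c\log^*N$ intervals, so $\psi(N)\le2\exp(-c\log^*N/q)$. Both claims follow.
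\end{proof}

\begin{rem}\label{rm:pi}
Suppose that $\l$ has finite transcendence type, that is, there is $A\geq1$ such that $|P(\l)|\ge\exp(-n^A)$ for all large $n$ and all non-zero $P\in\Z[z]$ with $\deg P,\log|P|\le n$. This holds for $e$ and $\pi$, see \cite{Wal}. The relation \eqref{eq:rec} gives $\l^{T-n}|P(\l)|\le e^{Cn}$, so Lemma \ref{lm:Pisot} holds with $T=\lceil n^{A+1}\rceil$. For a lattice IFS with base $1/\l$, we can then use $c\log\log N$ intervals of the form $[n,n^{A+2}]$ in the above proof. This yields $\wh\mu(\omega)=O((\log\log|\omega|)^{-c})$.
\end{rem}

\section{Quartic Salem numbers}\label{sc:quartic}

We finish with the proof of Proposition \ref{pr:quartic}, using multipliers of the kind found in \cite{OAI,CFMZ1,CFMZ2}. The conjugates of the unit $\l$ are $\l^{\pm1}$ and $\theta^{\pm1}$, where $|\theta|=1$ and $\theta$ is not a root of unity. For $\zeta\in\Z[\l]$, let $\zeta'$ and $\zeta''$ be its images under $\l\mapsto\l^{-1}$ and $\l\mapsto\theta$. Taking traces,
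\begin{equation}\label{eq:trace}
\zeta\l^j+\zeta'\l^{-j}+2\operatorname{Re}(\zeta''\theta^j)\in\Z\qquad\text{for all $j\in\Z$.}
\end{equation}
Let $\mathrm d(x)$ be the distance from $x$ to $\frac12+\Z$. It is positive when $x$ is an algebraic integer.

We first construct a number whose orbit avoids the zeros of the cosine. Fix $\zeta\ne0$ with $|\zeta''|\le1/10$. By \eqref{eq:trace}, there is $\rho>0$ with $\mathrm d(\zeta\l^j),\mathrm d(\zeta'\l^j)\ge2\rho$ for all $j$. Put $\xi=\zeta(1-\l^{-n})$. For $j\le n/2$, we have $\xi\l^j=\zeta\l^j+O(\l^{-n/2})$. For $j>n/2$, we have $\xi\l^j\equiv\zeta'\l^{n-j}+O(\l^{-n/2}+|\xi''|)$ modulo $1$. We fix a large $n$ with $\theta^n$ close to $1$, so that $\mathrm d(\xi\l^j)\ge\rho$ for all $j$ and $|\xi''|\le\rho/20$. Define $h_j=\xi\l^j$ for $j<0$ and $h_j=-\xi'\l^{-j}$ for $j\ge0$. Then $|h_j|\le C\l^{-|j|}$ and $\mathrm d(h_j)\ge9\rho/10$.

Fix a large integer $R$, on which the constants may now depend. Let $q_i$ minimize $|1-\theta^{q_i}|$ among the positive integers up to $32^iR^{3^i}$, and put $n_i=4^iq_i$. Then $n_{i+1}\ge4n_i$, and $n_1\to\infty$ as $R\to\infty$. By Dirichlet's theorem, $|1-\theta^{n_i}|\le8^{1-i}R^{-3^i}$. The polynomial
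\[
P_t(z)=\prod_{i=1}^t(1-z^{n_i})=\sum_ac_az^a
\]
has $2^t$ non-zero coefficients. They equal $\pm1$, and their positions are at least $n_1$ apart. The numbers $\delta_t=|P_t(\bar\theta)|$ satisfy
\[
\delta_t^2\le8^{-t(t-1)}R^{3-3^{t+1}},\qquad n_{t+1}\delta_t^2\le C,\qquad\sum_{t\ge0}\delta_t\le2.
\]
By \eqref{eq:trace}, modulo $1$ we have
\begin{equation}\label{eq:xj}
x_j:=\xi P_t(\l^{-1})\l^j\equiv\sum_ac_ah_{j-a}-2\operatorname{Re}\big(\xi''\theta^jS_t(j)\big),
\end{equation}
where $S_t(j)=\sum_{a\le j}c_a\bar\theta^a$.

Let $S_t^0$ be the part of $S_t$ supported on $[0,\deg P_t)$. Beyond this interval, $|S_t|=\delta_t$. The function $S_{t+1}^0$ is the sum of two disjointly supported copies of $S_t^0$, multiplied by numbers of modulus $1$, and of a function that equals $P_t(\bar\theta)$ on $n_{t+1}$ integers and vanishes elsewhere. By induction, $|S_t|\le2$ and $\sum_j|S_t^0(j)|^2\le C2^t$.

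The first term on the right of \eqref{eq:xj} is within $\rho/5$ of some $\pm h_{j-a}$ if $R$ is large, and the second is at most $\rho/5$ in modulus. So $\mathrm d(x_j)\ge\rho/2$, and hence $|\cos\pi x_j|\ge\exp(-C\|x_j\|^2)$. For $N=R^{3^{t+1}}$, we obtain from \eqref{eq:xj} that
\[
\sum_{j\le N}\|x_j\|^2\le C2^t+CN\delta_t^2\le C2^t.
\]
Now take $\omega=|x_N|/2$. Then $|\wh\nu(\omega)|=\prod_{j\le N}|\cos\pi x_j|\ge\exp(-C2^t)$. Since $P_t(\l^{-1})$ is bounded below, $\log\log\omega\ge c3^t$ for large $t$. This proves Proposition \ref{pr:quartic}. \qed

\end{document}
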